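# Provably Optimal Community Detection on the Four-Group Benchmark

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the fraction of correctly identified nodes in large random networks with four planted communities, the benchmark used to test dynamical simplex evolution. For every mean degree $d>1$, we prove that a method with $O(n^{3/2}\log^2 n)$ operations attains the best accuracy possible for any algorithm, throughout an interval next to the detectability limit. We also find the exact law, with exponent $1/4$, by which this accuracy approaches that of guessing. At the standard degree 16, the method is optimal for all $0<z_{out}\le7$ as well.

Finding the densely connected groups of a network is a basic step in understanding it, and methods are commonly ranked by how well they do as the groups become fuzzier. Gudkov and Montealegre [1] tested dynamical simplex evolution (DSE) in this way on the four-group networks of Girvan and Newman [2]. They reported an accuracy close to that of simulated annealing, at a stated cost of $O(n^2)$. Such comparisons leave open how much accuracy is possible, and whether a fast method can reach it.

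Decelle et al. [3] predicted a sharp detectability limit and the optimality of belief propagation. Beating a random guess is now known to be efficiently possible up to that limit [4]. For four groups it is impossible beyond it [5,6]. Optimal accuracy is settled for two symmetric groups [7,8], but for four the known proofs need a strong signal [9,10]. The best criterion, due to Gu and Polyanskiy [10], does not hold near the limit, and their algorithm assumes a suitable initial partition. On the benchmark, whose limit is $z_{out}=9$, their criterion already fails at $z_{out}=6$: the quantity required to be below 1 is at least $8.4e^{-2.1}>1$. Here we prove optimality next to the limit itself, and we enlarge the strong-signal range.

Like DSE, our method moves points in a simplex, but it uses a tetrahedron and the update rule of belief propagation [3]. The vertices
$$\sigma^1=(1,1,1),\quad\sigma^2=(1,-1,-1),\quad\sigma^3=(-1,1,-1),\quad\sigma^4=(-1,-1,1)$$
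represent the groups, and a point $x$ represents the probabilities $q_i=(1+\sigma^i\cdot x)/4$. Bayes' rule combines two independent pieces of evidence into
$$x\oplus y=\frac{x+y+Xy}{1+x\cdot y},\qquad X=\begin{pmatrix}0&x_3&x_2\\x_3&0&x_1\\x_2&x_1&0\end{pmatrix}.$$
A node that receives the points $y_1,\dots,y_N$ moves to
$$x=\lambda y_1\oplus\dots\oplus\lambda y_N.\tag1$$
Here $\lambda$ measures the preference for internal links. We write $P_\lambda$ for the noise matrix that keeps a label with probability $\lambda$ and otherwise redraws it uniformly.

The method has two constants, a depth $R$ and a small $\varepsilon>0$. Set aside a random set $V_0$ of about $\sqrt n$ nodes, and divide the rest at random into batches of about $\sqrt n$ nodes. For each batch, proceed as follows.

1. Let $I$ be the nodes within distance $R-1$ of the batch in the network without $V_0$. Delete all links touching $I\cup V_0$. Compute the four lowest eigenvectors of the Bethe Hessian [11], $H=(d-1)\mathrm{Id}+D-\sqrt d\,A$, where $D$ and $A$ are the degree and adjacency matrices. Colour each node by rounding its four coordinates.
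2. Use the links of $V_0$ to convert the colours into labels with noise $P_\varepsilon$, as detailed below.
3. Place each node at distance $R$ from a batch member at $\varepsilon\sigma^i$, where $i$ is its label. Apply (1) inwards, and assign the member to the nearest vertex.

The benchmark has $n$ nodes divided at random into four equal groups. Pairs are linked independently, with $p_{in}=d(1+3\lambda)/n$ and $p_{out}=d(1-\lambda)/n$. The parameters $d>1$ and $0<\lambda<1$ are fixed and known, and $n\to\infty$. The standard case is $d=16$, where $\lambda=1-z_{out}/12$. Put $\kappa=d\lambda^2$; the detectability limit is $\kappa=1$. We let $p$ be the fraction of correct nodes under the best one-to-one matching of detected and planted groups.

The neighbourhood of a node converges to a Poisson($d$) branching tree along which labels pass through $P_\lambda$. On this tree, (1) defines a map $T$ on laws $\mu$ that are symmetric under permutations of the four vertices. Let $\ell_i(y)=1+\lambda\sigma^i\cdot y$ and $L=\prod_{j\le N}\ell(y_j)$, with $N\sim\text{Poisson}(d)$ and independent $y_j\sim\mu$. Products of vectors are taken coordinatewise. For a function $\Psi(q)$, extended homogeneously with degree one,
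$$(T\mu)(\Psi)=\tfrac14\,\mathbb E\,\Psi(L).\tag2$$

Let $\mu^\varepsilon$ be uniform on the points $\varepsilon\sigma^i$. Then $T^R\mu^\varepsilon$ is the law of the root's posterior when the labels at depth $R$ are seen through $P_\varepsilon$. By backward martingale convergence, $T^R\mu^1$ tends to a fixed point $\mu_+$. Define $p^*=\mu_+(\max_iq_i)$. The point mass $\delta_0$ at the centre is the trivial fixed point.

**Theorem.**

*(i) Every algorithm, whatever its running time, has $\limsup\mathbb E\,p\le p^*$.*

*(ii) For every $d>1$ there is $\delta(d)>0$ with the following property. Suppose that $1<\kappa<1+\delta(d)$, or that $d=16$ and $0<z_{out}\le7$. Then $\mu_+$ is the only nontrivial fixed point of $T$. For every $\eta>0$, the method above with suitable constants has $\liminf\mathbb E\,p\ge p^*-\eta$ and uses $O(n^{3/2}\log^2n)$ arithmetic operations.*

*(iii) For fixed $d>1$, as $\kappa\downarrow1$,*
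$$p^*-\frac14\sim\frac{g_4}{2}\,\mathbb E\sqrt W\,\Big(\frac{\kappa-1}{c_d}\Big)^{1/4},\qquad c_d=\frac73+\frac{12}{\sqrt d-1}-\frac5{d-1}.$$
*Here $g_4\approx1.0294$ is the expected maximum of four independent standard Gaussians, and $W=\lim N_R/d^R$, where $N_R$ is the size of generation $R$ of the tree. For $d=16$,*
$$p^*-\tfrac14\sim C_*\,(9-z_{out})^{1/4},\qquad0.287<C_*<0.298.$$

Part (i) is the usual comparison with the tree [7]; the contribution is (ii) and (iii). We use two recent results.

**(A)** For the four-state model on the Poisson tree with $\lambda\ge0$, reconstruction is impossible when $\kappa\le1$, equality included [6]. That is, $\mu_+=\delta_0$.

**(B)** For the benchmark with $\kappa>1$, there is $c>0$ such that the following holds with probability tending to one. Every vector that is constant on groups and sums to zero retains at least a fraction $c$ of its norm when projected on the four lowest eigenvectors of $H$ [12, Theorem 2.2]. Their eigenvalues converge to negative constants. By the outlier count quoted in [12], no other eigenvalue is a negative outlier. We need this last fact only for the operation count.

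We begin with two ways of comparing laws. Write $\mu\prec\mu'$ if $\mu(\Psi)\le\mu'(\Psi)$ for all convex $\Psi$. In that case, equality for one strictly convex $\Psi$ forces $\mu=\mu'$. With $\nu=\mu'-\mu$ and $\mu_u=\mu+u\nu$, differentiating (2) gives
$$(T\mu'-T\mu)(\Psi)=\int_0^1\nu(\Psi_u)\,du,\qquad\Psi_u(q)=d\,\mathbb E_{\mu_u}\Psi(L\,P_\lambda q).\tag3$$
Hence $T$ preserves $\prec$. Since every symmetric law satisfies $\mu\prec\mu^1$, every fixed point satisfies $\mu\prec\mu_+$.

The second comparison is the less-noisy order, used for binary trees in [13]. For a positive vector $a$ and a vector $v$ with $\sum v_i=0$, put
$$\Phi(q)=\frac{(v\cdot q)^2}{a\cdot q},\qquad J_\mu(a,v)=4\mu(\Phi).$$
Let the factors of $L$ arrive at rate $d$ during a unit of time. As $\mu(\ell_i)=1$, the generator of this process acts on $\Phi$ by
$$d\!\int[\Phi(L\ell)-\Phi(L)]\,d\mu=\kappa J_\mu(P_\lambda\tilde a,\tilde v),\qquad\tilde a=aL,\quad\tilde v=vL-\frac{v\cdot L}{a\cdot L}\,\tilde a.\tag4$$
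For two independent multiplicative processes, the derivative of $\mathbb E\Phi(L_\tau L'_{1-\tau})$ is the expected difference of their generators. An inequality between generators therefore passes to time one. In particular, $J_\mu\ge J_{\mu'}$ for all arguments implies $J_{T\mu}\ge J_{T\mu'}$.

Write $m=\mu(x_1^2)$ and $t=\mu(x_1x_2x_3)$. Given the root's group $i$, its children's points form a Poisson process of intensity $d\ell_i\mu$. Their sum $S$ has conditional mean $d\lambda m\sigma^i$, and its conditional covariance averages over $i$ to $dm\,\mathrm{Id}$. Linear regression on $S$ gives $m(T\mu)\ge\kappa m/(1+\kappa m)$. Thus every nontrivial fixed point obeys the familiar bound (compare [14])
$$m\ge1-1/\kappa.\tag5$$

Now let $\kappa>1$, and let $a$ be a probability vector. Cauchy–Schwarz with the statistic $\sum_iv_i\sigma^i\cdot S$ gives $J_{T\mu^\varepsilon}\ge4\kappa\varepsilon^2|v|^2(1-O(\varepsilon))$, uniformly in $a$. Directly, $J_{\mu^\varepsilon}\le4\varepsilon^2|v|^2/(1-\varepsilon)$. So $J_{T^R\mu^\varepsilon}$ increases with $R$ when $\varepsilon$ is small. The expansion of $J_\mu$ around uniform $a$ determines all moments of $\mu$, and $T$ is weakly continuous. It follows that
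$$T^R\mu^\varepsilon\ \text{converges to a nontrivial fixed point for all small }\varepsilon>0.\tag6$$

We next prove uniqueness near the limit. Moment expansions of this kind, including the third-order term for four states, appear in [15] and [5]. For uniqueness we must also control the *difference* between the remainders at two fixed points.

Fix $d$, and keep $\lambda$ in a small neighbourhood of $d^{-1/2}$, where $d\lambda^3<1$. All implied constants are uniform there. Let $\mu\prec\mu'$ be fixed points, and put
$$\bar m=m(\mu'),\quad\Delta=m(\mu')-m(\mu),\quad M_k=\mu'(|x|^k),\quad D_k=\nu(|x|^k).$$
If $\|\nabla^2g\|\le\sum_{k\ge2}b_k|x|^{k-2}$ with $b_k\ge0$, both functions $\sum b_k|x|^k\pm g$ are convex. Therefore
$$|\nu(g)|\le\sum b_kD_k.\tag7$$
Call a functional $O[k]$ if it vanishes at $\delta_0$ and its increment between any two such fixed points is $O(\bar m^{k/2-1}\Delta)$. Taking $\mu=\delta_0$ shows that its value is $O(m^{k/2})$. Hence $O[k]\,O[l]=O[k+l]$.

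Equation (2) can be written $(T\mu)(f)=e^{\mathcal A}f(0)$, with the Markov generator
$$\mathcal Af(x)=d\int(1+\lambda x\cdot y)\,f(x\oplus\lambda y)\,(\mu-\delta_0)(dy).$$
For polynomial $f$, the term $\mathcal A^jf(x)$ is the integral of a function $K(y_1,\dots,y_j)$ against $(\mu-\delta_0)^{\otimes j}$. This function is smooth, uniformly in $x$, because its denominators are powers of a quantity that is at least $(1-\lambda)^j$. Each factor $\mu-\delta_0$ acts only through second derivatives:
$$(\mu-\delta_0)(g)=\int\!\!\int_0^1(1-u)\,y^{\mathsf T}\nabla^2g(uy)\,y\;du\,\mu(dy).$$
Replace $\mu$ by $\mu'$ one factor at a time and apply (7). This shows that $\mathcal A^jf(x)$ is $O[2j]$.

If $K$ vanishes to total order $k\ge2j$ at the origin, its derivatives of second order in every variable are $O(\sum|y_i|^{k-2j})$. The same argument then bounds the increment by
$$O\big(\bar m^{j-1}D_{k-2j+2}+\bar m^{j-2}M_{k-2j+2}\,\Delta\big),\tag8$$
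with the second term absent for $j=1$.

Finally, the remainder of the exponential series after the terms of order below $j$ is a weighted integral of $e^{\tau\mathcal A}\mathcal A^jf(0)$ over $0\le\tau\le1$. It is $O[2j]$ too. Indeed, the generators commute and their semigroups contract the supremum norm, so changing the semigroup costs at most $\|(\mathcal A'-\mathcal A)\mathcal A^jf\|_\infty=O(\bar m^j\Delta)$.

These bounds imply that $\mu(|x|^k)$ is $O[k]$ for every $k\ge2$. The case $k=2$ is the definition. For even $k\ge4$, take $f=|x|^k$ and use induction with (8). This gives $D_k=d\lambda^kD_k+O(\bar m^{k/2-1}\Delta)$, and $d\lambda^k<1$. For odd $k$, use (7) and $2|x|^{k-2}\le\bar m^{1/2}|x|^{k-3}+\bar m^{-1/2}|x|^{k-1}$. By (8), we may now truncate the formal moment expansion of $(T\mu)(f)$ below total degree $k$, with error $O[k]$.

To compute the expansion, put $\chi=x_1x_2x_3$ and $Q=\mu(|x|^4)$, and give $x,m,t,Q$ the degrees $1,2,3,4$. We have $x\oplus y-x=Cy/(1+x\cdot y)$, where $C=\mathrm{Id}+X-xx^{\mathsf T}$. Also $\operatorname{tr}X^2=2|x|^2$ and $\operatorname{tr}C^2=3-12\chi+|x|^4$. Taylor's formula and symmetry give
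$$\begin{aligned}\mathcal A\chi&=\kappa\lambda t+2\kappa m|x|^2+(\text{degree}\ge5),\\\mathcal A|x|^4&=\kappa\lambda^2Q+10\kappa m|x|^2+(\text{degree}\ge5),\\\mathcal A|x|^2&=\kappa\int\frac{|Cy|^2}{1+\lambda x\cdot y}\,\mu(dy)\\&=\kappa m(3-12\chi+|x|^4)+\kappa\big(\tfrac13\lambda^2Q-4\lambda t\big)|x|^2+\text{const}\cdot t\chi+(\text{degree}\ge7).\end{aligned}$$
Iterating and evaluating at $x=0$ yields the fixed-point equations
$$\begin{aligned}t&=\kappa\lambda t+3\kappa^2m^2+O[5],\\Q&=\kappa\lambda^2Q+15\kappa^2m^2+O[5],\\m&=\kappa m+\kappa^2m\big(\tfrac13\lambda^2Q-4\lambda t\big)-\tfrac73\kappa^3m^3+\text{const}\cdot t^2+O[7].\end{aligned}$$
The first shows that $t^2=O[8]$. Eliminating $t$ and $Q$, we obtain
$$(\kappa-1)m=c(\lambda)m^3+O[7],\qquad c(\lambda)=\frac73\kappa^3+\frac{12\kappa^4\lambda}{1-\kappa\lambda}-\frac{5\kappa^4\lambda^2}{1-\kappa\lambda^2}.\tag9$$
As $\kappa\to1$, $c(\lambda)\to c_d>0$.

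The quantity $m(\mu_+)=\inf_Rm(T^R\mu^1)$ is upper semicontinuous in $\lambda$, and it vanishes at $\kappa=1$ by (A). So $m\to0$ uniformly over all fixed points as $\kappa\downarrow1$. By (9), every nontrivial one has
$$m^2=(1+o(1))(\kappa-1)/c_d.\tag10$$
Now take the increment of (9) between a nontrivial fixed point $\mu$ and $\mu_+$:
$$(\kappa-1)\Delta=c(\lambda)(m^2+m\bar m+\bar m^2)\Delta+O(\bar m^{5/2}\Delta)=(3+o(1))(\kappa-1)\Delta.$$
For $\kappa$ close enough to 1 this forces $\Delta=0$, and so $\mu=\mu_+$.

Part (iii) follows from the shape of this fixed point. Under $\mu_+$, the vector $x/\sqrt m$ has mean zero, identity covariance and bounded fourth moment. Let $\xi$ be a subsequential limit as $\kappa\downarrow1$; it has the same mean and covariance. In (2), the weight $\frac14\sum L_i$ tends to 1 in mean, and (1) equals $\lambda\sum y_j+O(m)$ in probability. Thus $\xi$ has the law of $d^{-1/2}\sum_{j\le N}\xi_j$, with independent copies $\xi_j$. By iteration it has the law of $d^{-R/2}\sum_{j\le N_R}\xi_j$ for every $R$.

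The central limit theorem identifies $\xi$ with $\sqrt W\,Z$, where $Z$ is an independent standard Gaussian vector. The variables $\sigma^i\cdot Z$ have covariance $4\delta_{ij}-1$, so their maximum has mean $2g_4$. Hence
$$p^*-\tfrac14=\tfrac14\mu_+\big(\max_i\sigma^i\cdot x\big)\sim\tfrac12g_4\,\mathbb E\sqrt W\,\sqrt m,$$
and (10) gives the stated law. For $d=16$ we have $c_d=6$ and $\kappa-1\sim\frac23(9-z_{out})$, so $C_*=g_4\mathbb E\sqrt W/(2\sqrt3)$. Since $\mathbb EW=1$ and $\mathbb EW^2=16/15$, Hölder's inequality gives $\sqrt{15/16}\le\mathbb E\sqrt W\le1$. This proves (iii).

We turn to uniqueness for $d=16$ and $z_{out}\le7$, that is, $\lambda\ge5/12$. Let $\mu$ be a nontrivial fixed point. We first improve (5) by comparison with a Gaussian observation, and then show that (3) is a contraction.

Put $\theta=t/m$, which is at most 1. The third elementary symmetric polynomial of $4q$ is nonnegative and has mean $4(1-3m+2t)$. Therefore
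$$m(1-\theta)\le(1-m)/2.\tag11$$
As $m>1/3$ by (5), we also have $\theta>0$. We claim that
$$J_\mu(a,v)\ge m\sum_i\frac{v_i^2}{b_i},\qquad b=P_\theta a.\tag12$$
This is a four-state counterpart of the binary extremal property used in [13].

To prove it, normalize $\sum a_i=1$. Suppose first that $\mu$ is uniform on one nonzero orbit of the symmetry group. Then $m\ge\theta^2$, by the inequality of arithmetic and geometric means. For $\sum h_i=0$,
$$\mu(4q_i\,h\cdot q)=mh_i,\qquad\mu\big(4q_i(h\cdot q)^2\big)=m(P_\theta h^2)_i.$$
Apply $\Phi\ge2g\,v\cdot q-g^2a\cdot q$ with $g=h\cdot q-m\,a\cdot h$. Since $b\cdot h=\theta\,a\cdot h$,
$$J_\mu\ge m\big[2v\cdot h-b\cdot h^2+m(a\cdot h)^2\big]\ge m\big[2v\cdot h-\operatorname{Var}_bh\big],$$
where $\operatorname{Var}_bh=b\cdot h^2-(b\cdot h)^2$. The last bound is convex in $(m,t)$, so it survives averaging over orbits. Maximizing over $h$ proves (12).

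For $b=P_\lambda q$ with $\lambda\ge1/3$, and $\sum h_i=0$, we have
$$\operatorname{Var}_bh\le\tfrac14(1+\lambda)|h|^2.\tag13$$
Indeed, let $h_\pm$ be the extreme entries of $h$. The inequality $h_i^2\le(h_++h_-)h_i-h_+h_-$ gives, on completing the square,
$$4\operatorname{Var}_bh\le(1-\lambda)|h|^2+(1-\lambda)(h_++h_-)^2+\lambda(h_+-h_-)^2.$$
The last two terms total at most $2\lambda|h|^2$, because $|h|^2\ge(h_++h_-)^2+\frac12(h_+-h_-)^2$.

Set $s=\kappa m/(1+\lambda)$. By (12), (13) and Cauchy–Schwarz, the generator (4) is at least $4s|\tilde v|^2/\sum\tilde a_i$. By Itô's formula, this is exactly the generator, applied to $\Phi$, of $L_i=\exp(\sqrt s\,\sigma^i\cdot B_\tau-3s\tau/2)$, where $B_\tau$ is Brownian motion. At time one, that process gives the likelihoods of the observation $Y=\sigma+Z/\sqrt s$ of a random vertex $\sigma$. For uniform $a$ we have $J_\mu=4m|v|^2$. The comparison after (4) therefore shows that $1-m$ is at most the mean square error of any estimator of the coordinate $\sigma_1$ from $Y$.

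We use a trigonometric estimator. Put $\rho=e^{-\pi^2/(16s)}$ and $S_k=\sqrt2\sin(\pi Y_k/4)$, and define
$$U=S_2S_3,\qquad V=S_1+\rho^2\big(\sqrt2\cos(\pi Y_1/4)-\sqrt\rho\big)U.$$
Given $\sigma$, these are uncorrelated. Since $\sigma_2\sigma_3=\sigma_1$, their means are $\rho\sigma_1$ and $\sqrt\rho\,\sigma_1$. Their variances are $1-\rho^2$ and $(1-\rho)(1-\rho^4)$. Linear regression on $U$ and $V$ gives
$$\frac1{1-m}\ge\frac1{1-\rho^2}+\frac{\rho}{(1-\rho)(1-\rho^4)}.\tag14$$

By (5), $s\ge(\kappa-1)/(1+\lambda)\ge64/51$, so $\rho>0.61$. The right side of (14) then exceeds $3.4$, so $m>12/17$. Hence $s\ge100m/51>1.384$ and $\rho>0.64$. For all such $\rho$,
$$\frac1{1+\rho}+\frac\rho{1-\rho^4}>1.378>1-\rho+\frac{\pi^2}{16}(1+\rho),$$
because this holds at $\rho=0.64$, the left side increases, and the right side decreases. Together with (14) and $\ln(1/\rho)\ge2(1-\rho)/(1+\rho)$, it yields $1/(1-m)>1+2s$. Equivalently,
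$$\frac{2\kappa(1-m)}{1+\lambda}<1.\tag15$$

The contraction follows the degradation method of [14,10]. Take $\mu'=\mu_+$ in (3). Suppose that a strictly convex $\Psi$ satisfies $\nabla^2\Psi_u\le r\nabla^2\Psi$ for all $u$, with $r<1$. Then $r\Psi-\Psi_u$ is convex, so $0\le\nu(\Psi)\le r\nu(\Psi)$, and $\mu=\mu_+$.

For $\lambda\le0.65$, take $\Psi(L)=\sum L_i\ln(L_i/\sum_jL_j)$. Its Hessian on the simplex is $\sum v_i^2/q_i$. Let $a=P_\lambda q$ and $b=P_\theta a$. Since $\mu\prec T\mu_u$, inequality (12) bounds the Hessian of $\Psi_u$:
$$\kappa\Big[\sum_i\frac{v_i^2}{a_i}-J_{T\mu_u}(a,v)\Big]\le\kappa\sum_iv_i^2\Big(\frac1{a_i}-\frac m{b_i}\Big).$$
With $w=4q_i$ and $\alpha=4a_i=1-\lambda+\lambda w$, we claim that
$$q_i\Big(\frac1{a_i}-\frac m{b_i}\Big)\le(1-m)\Big[\frac w\alpha+\frac{\lambda(1-\lambda)(2-w)^2}{(1+\lambda)^2\alpha}\Big]=(1-m)\frac{4\lambda+(1-\lambda)w}{(1+\lambda)^2}.\tag{16}$$
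For $w\ge1$ this follows from $b_i\le a_i$. For $w<1$, the left side exceeds $(1-m)w/\alpha$ by at most $m(1-\theta)\lambda w(1-w)/\alpha^2$. By (11), $w\le\alpha$ and $4(1-w)\le(2-w)^2$, this excess is at most $(1-m)\lambda(2-w)^2/(8\alpha)$. Since $(1+\lambda)^2\le8(1-\lambda)$ for $\lambda\le0.65$, (16) follows.

Multiply (16) by $v_i^2/q_i$, sum, and use $\sum v_i^2/q_i\ge(\sum|v_i|)^2\ge2|v|^2$. We obtain $r=2\kappa(1-m)/(1+\lambda)$, which is below 1 by (15).

For $\lambda>0.65$, take $\Psi=-\sum_{i<j}\sqrt{q_iq_j}$, as in [10]. Then $\Psi_u=d\zeta\,\Psi(P_\lambda q)$, where
$$\zeta=\exp\Big(-\frac d2\,\mu_u\big((\sqrt{\ell_1}-\sqrt{\ell_2})^2\big)\Big)\le e^{-s}.$$
The bound uses $(\sqrt{\ell_1}+\sqrt{\ell_2})^2\le4(1+\lambda)$ and $\mu_u((\ell_1-\ell_2)^2)\ge8\lambda^2m$.

With $h_i=v_i/q_i$, four times the Hessian of $\Psi$ is $E=\sum_{i<j}\sqrt{q_iq_j}\,(h_i-h_j)^2$. As $q\cdot h=0$, we have $h_i^2\le(1-q_i)\sum_jq_j(h_i-h_j)^2$. Also $(\sqrt{q_i}+\sqrt{q_j})(1-\sqrt{q_iq_j})\le1$. These give the first inequality below, and $\sum\sqrt{q_i}\le2$ gives the second:
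$$\sum v_i^2q_i^{-3/2}\le E\le2\sum v_i^2q_i^{-3/2}.$$
Since $P_\lambda q\ge\lambda q$, we may take $r=2de^{-s}=32e^{-s}$. Here $s\ge5.76/1.65>\ln32$, so $r<1$. This completes the uniqueness claims.

It remains to pass from the tree to the network. Removing neighbourhoods and naming groups through high-degree nodes are ideas of [7,10].

Given the groups and the set $I$, the network of step 1 is the benchmark conditioned on $I\cup V_0$ being isolated. This set has size $k=O(\sqrt n)$ in probability. Average the density of the conditioned law over all sets with the same number of nodes in each group. For two independent such sets with intersection of size $j$, at most $k^2+nj$ pairs of nodes touch both. The averaged density therefore has second moment at most $\mathbb E\,e^{O(k^2/n+j)}=e^{O(k^2/n)}$. The event in (B) is invariant under permutations within groups, so by Cauchy–Schwarz it still has probability tending to one.

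Scale the eigenvectors to mean square one. Colour the nodes by a fixed fine grid in a large ball, with one more colour, rounded to zero, for the outside. The mean rounding error can be made as small as we wish. Let $F_{ik}$ be the fraction of group $i$ with colour $k$. By (B), $|h^{\mathsf T}F|\ge c'|h|$ whenever $\sum h_i=0$. As the rows of $F$ sum to one, its right pseudoinverse $F^+$ is bounded.

The links of $V_0$ play no part in the colouring. For a node of $V_0$ in group $i$, the numbers of neighbours of each colour are asymptotically independent Poisson variables with means $d(P_\lambda F)_{ik}$. Such mixtures are identifiable, since their generating functions are sums of distinct exponentials. By compactness, a minimum-distance fit over a slowly refined grid gives an estimate $\hat F=F+o(1)$, up to the order of the rows.

To fix that order across batches, take the first $j=\lceil\ln\ln n\rceil$ nodes of $V_0$ with at least $j$ neighbours outside $V_0$. With probability tending to one, they exist and include all four groups, and their neighbours' colour frequencies are within $o(1)$ of the corresponding rows of $P_\lambda F$. Name the groups in order of first appearance among these nodes.

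Now relabel each node independently with the transition matrix
$$\Gamma=\tfrac14\mathbf 1\mathbf 1^{\mathsf T}+\varepsilon\hat F^+\big(\mathrm{Id}-\tfrac14\mathbf 1\mathbf 1^{\mathsf T}\big).$$
It is stochastic for small fixed $\varepsilon$, and $F\Gamma=P_\varepsilon+o(1)$. This is step 2.

With probability tending to one, the ball of radius $R$ around a given batch member is a tree that avoids the other balls of its batch. In step 1, its boundary nodes are exchangeable with all nodes of their own group outside $I\cup V_0$. Their labels are therefore asymptotically independent observations through $P_\varepsilon$. Hence $\mathbb E\,p\ge(T^R\mu^\varepsilon)(\max_iq_i)-o(1)$. By (6) and uniqueness, $(T^R\mu^\varepsilon)(\max_iq_i)\to p^*$ as $R\to\infty$.

With probability tending to one, $H$ has $O(n)$ nonzero entries, norm $O(\log n)$, and a constant gap after its fourth eigenvalue. Subspace iteration from a Gaussian start finds the eigenspace to accuracy $o(1)$ in $O(n\log^2n)$ operations. There are $O(\sqrt n)$ batches, which proves (ii).

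For (i), sample $k$ nodes at random. Reveal the network and all labels except those of isolated nodes and of nodes within distance $R-1$ of the sample. Because the groups have equal sizes, the posterior weight of a labelling is proportional to the product of $p_{uv}/(1-p_{uv})$ over the links, where $p_{uv}$ is $p_{in}$ or $p_{out}$. The isolated nodes are linear in number and asymptotically evenly divided. Summing over their labels thus removes the size constraint, up to a factor $1+o(1)$.

The sampled labels are consequently asymptotically independent under the posterior, with the tree posteriors as marginals. For each of the 24 matchings, the sample accuracy is an unbiased estimate of the overall accuracy, and its posterior variance is at most $1/k+o(1)$. By Jensen's inequality,
$$\mathbb E\,p\le(T^R\mu^1)(\max_iq_i)+O(k^{-1/2})+o(1).$$
Letting $n$, $k$ and $R$ grow, in that order, proves (i) and completes the proof of the theorem. ∎

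We conclude that on large benchmark networks no method, including DSE and simulated annealing, can outperform the one given here for $0<z_{out}\le7$ or in an interval just below $z_{out}=9$. From $z_{out}=9$ onwards, (A) and (i) show that none beats guessing. Near the limit the optimal squared correlation $m$ has order $\sqrt{\kappa-1}$, an unbounded factor above the linear guarantee (5). These statements concern $n\to\infty$ rather than $n=128$, and the width $\delta(d)$ is not explicit. Between the two ranges, including at $z_{out}=8$, the method attains the accuracy of the fixed point in (6), but we have not proved that this is optimal.
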